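\documentclass[11pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{Dense sets of unit fractions contain two quadruples with the same sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for some absolute $c>0$ and all large $N$, every subset of $\{1,\dots,N\}$ with at least $N/(\log N)^c$ elements contains two disjoint four-element sets with the same sum of reciprocals. This is best possible up to the value of $c$. Sawin showed that the analogue of Roth's theorem for unit fractions fails for three-term progressions. We deduce that it holds for every linear equation with sufficiently many coefficients equal to $1$ and to $-1$: such an equation can be solved in distinct reciprocals of every set of positive density if and only if its coefficients sum to zero.
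\end{abstract}

\maketitle

Must the reciprocals of a dense set of integers satisfy a short linear relation? Erd\H{o}s and Graham~\cite[p.~37]{EG} asked a question of this kind about averages of two unit fractions, and Korsky~\cite{Korsky} asked one about three-term progressions. Sawin~\cite{Sawin} answered both in the negative. In particular, he found subsets of $\{1,\dots,N\}$ of size $\gg N$ with no non-trivial solution to $\frac1a+\frac1b=\frac2c$. This leaves open whether any linear equation, in a number of variables independent of the density, has a solution in distinct reciprocals of every dense set. We show that eight variables are enough.

\begin{thm}\label{main}
For $k\geq2$, let $F_k(N)$ be the largest size of a set $A\subseteq\{1,\dots,N\}$ which does not contain $2k$ distinct elements satisfying
\begin{equation}\label{equation}
\frac1{a_1}+\dots+\frac1{a_k}=\frac1{b_1}+\dots+\frac1{b_k}.
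\end{equation}
\begin{enumerate}
\item There is an absolute constant $c>0$ such that, if $k=4$ or $k\geq 6$, then $F_k(N)<N/(\log N)^c$ for all $N$ sufficiently large in terms of $k$.
\item For every $k\geq 2$ we have $F_k(N)\gg_k N/(\log N)^{1-\theta_k}$, where $\theta_k=\log 3/(2+\log 2k)$.
\end{enumerate}
\end{thm}

For example, $N/(\log N)^{3/4}\ll F_4(N)\ll N/(\log N)^c$. Part (2) is elementary, and the work lies in part (1). From (1) we obtain a criterion of Roth's type for a class of equations which need not be symmetric.

\begin{thm}\label{roth}
Let $e_1,\dots,e_n$ be nonzero integers and put $m=\sum_{|e_i|>1}|e_i|$. Suppose that at least $4m+6$ of the $e_i$ equal $1$ and at least $4m+6$ of them equal $-1$. Then
\[ \frac{e_1}{x_1}+\dots+\frac{e_n}{x_n}=0\]
has a solution in distinct elements of every set of positive upper density if and only if $e_1+\dots+e_n=0$. In that case it has such a solution in every subset of $\{1,\dots,N\}$ of size at least $N/(\log N)^c$, where $c$ is as in Theorem~\ref{main} and $N$ is sufficiently large in terms of the $e_i$.
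\end{thm}

The corresponding colouring problem was settled by Brown and R\"odl~\cite{BR} and by Lefmann~\cite{Lefmann}: a partition regular linear equation remains partition regular when its variables are replaced by their reciprocals. Their solutions lie among the divisors of one highly composite number, which a dense set can easily avoid. Bloom~\cite{Bloom}, building on Croot~\cite{Croot}, proved that every set of positive upper density has a finite subset with reciprocal sum $1$, and Liu and Sawhney~\cite{LS} strengthened this quantitatively. This gives linear relations in every dense set, but their length is unbounded. As far as we know, Theorem~\ref{main} is the first density theorem for a linear equation in a fixed number of distinct unit fractions. For positive powers, Hisatsuga, Miyazaki, Pohoata and Yang~\cite{HMPY} recently proved that $B_k$-sets of $k$th powers have relative density zero. Theorem~\ref{main} shows that $B_k$-sets of unit fractions have relative density zero for every $k\geq4$.

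Our constant $c$ is very small and we have not computed it. We do not decide whether $F_k(N)=o(N)$ for $k=2,3,5$. Nor do we treat the averaging equation $\frac1{a_1}+\dots+\frac1{a_k}=\frac kb$ for $k\geq 3$, since our argument only produces cancellation between terms of opposite sign.

The proof is by the pigeonhole principle. A direct count is useless, because a signed sum of four unit fractions with denominators up to $N$ usually has a denominator of size about $N^4$. We find many such sums whose denominators are only $N(\log N)^{O(1)}$. If $a=dgu$ and $b=dgv$ with $u\equiv v \pmod g$, then
\[ \frac1a-\frac1b=\frac{(v-u)/g}{duv},\]
so $g$ cancels. If $u/g$ and $v/g$ are small powers of $\log N$, this fraction is hardly more complicated than a unit fraction. Almost every integer has a factorization of this shape, and the pigeonhole principle lets us pair off almost all of $A$ in this way. There are still more possible values of the differences than there are pairs, so we repeat the operation with the differences in place of the unit fractions.

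The gain comes from the number of prime factors. We choose $g$ to have fewer prime factors than $u$ and $v$, so that $duv$ has about $1.325\log\log N$ of them. Such denominators can be factored in many more ways than typical integers, and they are also rare. Both effects help. The second round produces at least $N(\log N)^{0.15}$ signed sums of four terms, and these take at most $N(\log N)^{0.06}$ values.

Several ideas come from earlier work. The change of variables above, and the role of the number of prime factors in it, were suggested by \cite{Sawin}, which in turn draws on Stef's thesis~\cite{Stef}. There close divisors are the obstacle, and here they are the tool. Lemma~\ref{splitting} is a variant of the theorem of Maier and Tenenbaum~\cite{MT} that almost all integers have two close divisors. We need prescribed numbers of prime factors, many factorizations, and a power of $\log N$ in the exceptional set, so we prove it in full. We follow their scheme of a second moment bound followed by the addition of new primes, and combine it with a standard drift argument. Entropy conditions of the kind appearing in that lemma are central in \cite{FGK}. Forcing a relation by confining sums to a multiplicatively rare set goes back at least to Alon and Erd\H{o}s~\cite{AE}. Part (2) of Theorem~\ref{main} adapts a construction of Bleicher and Erd\H{o}s~\cite{BE}.

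\section{Proof}

Throughout, $N$ is sufficiently large in terms of all fixed parameters, and
\[ L=\log N,\qquad \ell=\log L,\qquad Q(x)=x\log x-x+1.\]
For $0<\eta<\frac12$, let $\cP(\eta)$ be the set of primes with $L^\eta<\log p\leq L^{1-\eta}$. By Mertens' theorem, $\sum_{p\in\cP(\eta)}1/p=(1-2\eta)\ell+o(1)$. Given a set $\cP$ of primes, a \emph{$\cP$-number} is a squarefree product of primes from $\cP$. We write $n_\cP$ for the largest divisor of $n$ with all its prime factors in $\cP$. We write $\omega(n)$ for the number of distinct prime factors of $n$, and $\omega_\cP(n)=\omega(n_\cP)$. Note that every prime in $\cP(\eta)$ exceeds any fixed power of $L$, and that a $\cP(\eta)$-number with $O(\ell)$ prime factors is $N^{o(1)}$. Implied constants in exponents, as in $L^{O(\delta)}$, are absolute. Other implied constants may depend on the fixed parameters.

Besides the prime number theorem, we use two standard upper bounds. First, if $\cP$ is a set of primes not exceeding $x$ and $0\leq z\leq2$, then by \cite[Theorem III.3.5]{Tenenbaum}, with the convention $0^0=1$,
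\begin{equation}\label{mean}
\sum_{n\leq x}z^{\omega_\cP(n)}\ll x\exp\Bigl((z-1)\sum_{p\in\cP}\frac1p\Bigr).
\end{equation}
Second, if $\cP$ is a set of odd primes not exceeding $x$ and two residue classes are given modulo each $p\in\cP$, then by \cite[Theorem 2.2]{HR} the number of integers in an interval of length $x$ avoiding all these classes is
\begin{equation}\label{sieve}
\ll x\prod_{p\in\cP}\Bigl(1-\frac2p\Bigr).
\end{equation}

We begin by counting the pigeonholes that will be used in each of the two rounds.

\begin{lemma}\label{labels}
Let $\beta,\gamma\in[\frac15,1]$, let $0<\eta\leq\delta\leq\frac1{10}$, let $\cP=\cP(\eta)$, and let $Y\geq N^{1/2}$. The number of triples $(d,g,r)$ in which $g$ is a $\cP$-number, $r$ is a residue class modulo $g$, and
\[ dg^2\leq Y,\qquad \omega(g)\leq(\beta+\delta)\ell,\qquad \omega_\cP(d)\leq(\gamma+\delta)\ell\]
is $\ll YL^{1-Q(\beta)-Q(\gamma)+O(\delta)}$.
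\end{lemma}

\begin{proof}
Given $g$, which is $N^{o(1)}$, the number of $d$ is by \eqref{mean} at most
\[ \gamma^{-(\gamma+\delta)\ell}\sum_{d\leq Y/g^2}\gamma^{\omega_\cP(d)}\ll \frac Y{g^2}L^{-Q(\gamma)+O(\delta)}.\]
There are $g$ choices of $r$, and the sum over the permitted $g$ satisfies
\begin{equation}\label{g-sum}
\sum_g\frac1g\leq\beta^{-(\beta+\delta)\ell}\prod_{p\in\cP}\Bigl(1+\frac\beta p\Bigr)\ll L^{1-Q(\beta)+O(\delta)}.\qedhere
\end{equation}
\end{proof}

The next lemma supplies the factorizations. It concerns integers with about $s\ell$ prime factors, and will be applied with $s=1$ and with $s=1.325\ldots$.

\begin{lemma}\label{splitting}
Let $\alpha,\beta,\gamma>0$, and put
\[ s=\alpha+\beta+\gamma,\qquad h=s\log s-\alpha\log\alpha-\beta\log\beta-\gamma\log\gamma.\]
Suppose that $0<\delta<h-1$. For every sufficiently small $\eta>0$ there is $c>0$ such that the following holds, uniformly for $1\leq T\leq L$. Call a $\cP(\eta)$-number $n$ \emph{good} if it has at least $L^{h-1-\delta}$ factorizations $n=dgu$ satisfying
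\begin{equation}\label{conditions}
\begin{gathered}
T\leq u/g\leq eT,\qquad \log g\geq L^{1-4\eta},\\
|\omega(u)-\alpha\ell|\leq\delta\ell,\qquad |\omega(g)-\beta\ell|\leq\delta\ell,\qquad|\omega(d)-\gamma\ell|\leq\delta\ell,
\end{gathered}
\end{equation}
and \emph{bad} otherwise. Then
\[ \sum_{n\ \mathrm{bad}}\frac{s^{\omega(n)}}n\ll L^{s(1-2\eta)-c}.\]
\end{lemma}

\begin{proof}
In this proof $c$ denotes a positive constant which may change from line to line. Let $\Pi$ be the random multiset in which the primes $p\in\cP(\eta)$ occur with independent Poisson multiplicities of mean $s/p$. The probability that $\Pi$ is exactly the set of prime factors of a given $\cP(\eta)$-number $n$ is $(1+o(1))L^{-s(1-2\eta)}s^{\omega(n)}/n$. So it suffices to show that, with probability $1-O(L^{-c})$, there are at least $L^{h-1-\delta}$ ways to divide the points of $\Pi$ into three classes whose products $d,g,u$ satisfy \eqref{conditions}. Here repeated points are regarded as distinct, and $\omega$ counts points.

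We take $\epsilon$ small and $B$ large in terms of $\alpha,\beta,\gamma,\delta$, and then $\eta$ small in terms of all of these. Write $\Pi$ as the union of independent multisets $\Pi'$ and $\Pi''$ of the same kind, with means $(1-\epsilon)s/p$ and $\epsilon s/p$. Put $R_j=L^\eta e^{Bj}$. Let $J_0$ be the least index with $R_{J_0}\geq L^{1-3\eta}$, and $J$ the greatest with $R_J\leq L^{1-2\eta}$. Thus
\[ BJ_0=(1-4\eta)\ell+O(1),\qquad B(J-J_0)=\eta\ell+O(1).\]
For $1\leq j\leq J$, the \emph{$j$th block} consists of the points of $\Pi'$ with $R_{j-1}<\log p\leq R_j$. The sizes $\nu_j$ of the blocks are independent Poisson variables with means $(1-\epsilon)sB+o(1)$, uniformly in $j$. Let $\cF_j$ be the $\sigma$-algebra generated by the first $j$ blocks.

A \emph{division} of a block of size $\nu$ gives the sign $+1$ to $\lfloor\alpha\nu/s\rfloor$ of its points, the sign $-1$ to $\lfloor\beta\nu/s\rfloor$ others, and the sign $0$ to the rest. By Stirling's formula the number $M(\nu)$ of divisions satisfies $\log M(\nu)=h\nu/s+O(\log(\nu+2))$. Our choice of $\epsilon$ and $B$ therefore ensures that
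\begin{equation}\label{entropy}
\E\log M(\nu_j)\geq(h-\delta/2)B\geq(1+\delta/2)B.
\end{equation}
So the function $\vartheta\mapsto\E(e^B/M(\nu_j))^\vartheta$ has negative derivative at $0$. It is also continuous in the mean of $\nu_j$. Hence there are $\vartheta\in(0,1)$ and $\kappa\in(e^{-B},1)$, independent of $\eta$, $j$ and $N$, such that
\begin{equation}\label{kappa}
\E\bigl(e^B/M(\nu_j)\bigr)^\vartheta\leq\kappa.
\end{equation}

There are $M_j=M(\nu_1)\cdots M(\nu_j)$ ways to divide the first $j$ blocks. Each gives a signed sum $X$ of the numbers $\log p$. Let $C_j$ be the proportion of the $M_j^2$ ordered pairs of such divisions for which the two sums satisfy $|X-X'|\leq1$, with $C_0=1$. Let $S_j$ be the sum of $\log p$ over the first $j$ blocks. We first show that $R_jC_j$ and $S_j/R_j$ are bounded for many $j$.

Condition on $\cF_{j-1}$ and $\nu_j$. The points of the $j$th block are then independent, and for each of them $\log p$ lies in any given interval of length $2$ with probability $O(1/R_{j-1})$. The pairs of divisions which agree on the $j$th block contribute $C_{j-1}/M(\nu_j)$ to $C_j$. For any other pair, some point of that block has coefficient $\pm1$ or $\pm2$ in $X-X'$. Once the other points are fixed, the event $|X-X'|\leq1$ confines its logarithm to an interval of length at most $2$. Hence
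\[ \E[R_jC_j\mid\cF_{j-1},\nu_j]\leq\frac{e^B}{M(\nu_j)}R_{j-1}C_{j-1}+O(e^B).\]
Also $S_j/R_j\leq e^{-B}S_{j-1}/R_{j-1}+\nu_j$. Put $V_j=1+(R_jC_j)^\vartheta+S_j/R_j$. Jensen's inequality, the inequality $(x+y)^\vartheta\leq x^\vartheta+y^\vartheta$, and \eqref{kappa} give
\begin{equation}\label{drift}
\E[V_j\mid\cF_{j-1}]\leq\kappa V_{j-1}+D
\end{equation}
for a constant $D\geq1$ independent of $\eta$ and $N$. Since $V_0\leq2L^\eta$ and $\eta$ is small, we have $\E V_{J_0}\leq2\kappa^{J_0}L^\eta+D/(1-\kappa)\ll1$.

Put $K=2D/(1-\kappa)$ and $\kappa'=(1+\kappa)/2$. Call an index $j\in[J_0,J)$ \emph{regular} if $V_j\leq K$, and let $r_j$ count the regular indices less than $j$. By \eqref{drift}, $\E[V_{j+1}\mid\cF_j]$ is always at most $(1+D)V_j$, and it is at most $\kappa'V_j$ if $j$ is not regular. Therefore
\[ V_j\,(\kappa')^{-(j-J_0)}\Bigl(\frac{\kappa'}{1+D}\Bigr)^{r_j}\qquad(J_0\leq j\leq J)\]
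is a supermartingale. As $V_J\geq1$, it follows that $\E(\kappa'/(1+D))^{r_J}\ll(\kappa')^{J-J_0}$. By Markov's inequality, $r_J\gg\ell$ with probability $1-O(L^{-c})$.

We next show that at a regular index $j$, many choices of one further prime bring the signed sum to the required place. Let $\phi(x)$ be the proportion of the divisions of the first $j$ blocks with $X\in[x,x+\frac12]$. Then $\phi$ is supported in $[-KR_j-\frac12,KR_j]$, an interval of length at most $3KR_j$, and
\[ \int\phi=\frac12,\qquad\int\phi^2\leq C_j\leq\frac{K^{1/\vartheta}}{R_j}.\]
Let $E$ be the set where $\phi\geq1/(12KR_j)$. Then $\int_E\phi\geq\frac14$. By Cauchy--Schwarz, $E$ has measure at least $8\lambda R_j$, where $\lambda=1/(128K^{1/\vartheta})$. The intervals
\[ [\log T-x,\ \log T-x+\tfrac12]\qquad(x\in E)\]
lie in $[-2KR_j,2KR_j]$ and cover a set of measure at least $8\lambda R_j$. So we can choose $\gg R_j$ of them which are pairwise disjoint, avoid $[-\lambda R_j,\lambda R_j]$, and lie on the same side of $0$, say the side of sign $\sigma_j$. Let $\cQ_j$ be the set of primes $p$ for which $\sigma_j\log p$ lies in one of the chosen intervals. By the prime number theorem, $\sum_{p\in\cQ_j}1/p\gg1$. For each $p\in\cQ_j$, at least $M_j/(12KR_j)$ divisions satisfy
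\begin{equation}\label{hit}
\log T\leq X+\sigma_j\log p\leq\log T+1.
\end{equation}

Every $p\in\cQ_j$ satisfies $\lambda R_j\leq\log p\leq2KR_j$. Thus $\cQ_j\subseteq\cP(\eta)$, and each prime belongs to $O(1)$ of the sets $\cQ_j$. If $r_J\gg\ell$, the union of the $\cQ_j$ therefore has reciprocal sum $\gg\ell$. This union depends only on $\Pi'$. So with probability $1-O(L^{-c})$ there are a regular $j$ and a point $p$ of $\Pi''$ in $\cQ_j$. Fix them, and give $p$ the sign $\sigma_j$. For each division satisfying \eqref{hit}, let $u$ be the product of the points of sign $+1$, let $g$ be the product of those of sign $-1$, and let $d$ be the product of all other points of $\Pi$. Then $T\leq u/g\leq eT$. One of $u,g$ is at least $p$, so $\log g\geq\lambda L^{1-3\eta}-\ell-1\geq L^{1-4\eta}$.

Finally, we apply Chernoff's bound, noting that the variables $\log M(\nu_i)$ are independent and lie between $0$ and $\nu_i\log3$. With probability $1-O(L^{-c})$, both $|\Pi|$ and $\nu_1+\dots+\nu_{J_0}$ are within $\epsilon\ell$ of their means, and by \eqref{entropy} we have $\log M_{J_0}\geq(h-3\delta/4)\ell$. The number of ways of dividing $\Pi$ that we have found is then at least $M_{J_0}/(12KL)\geq L^{h-1-\delta}$. Moreover $|\Pi|$ and $\nu_1+\dots+\nu_j$ are both $s\ell+O((\epsilon+\eta)\ell)$. So the numbers of points in $u,g,d$ differ from $\alpha\ell,\beta\ell,\gamma\ell$ by $O((\epsilon+\eta+1/B)\ell)$, with a constant depending only on $\alpha,\beta,\gamma$. This is at most $\delta\ell$.
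\end{proof}

We now fix the parameters. The function $H(x)=-x\log x-(1-x)\log\frac{1-x}2$ is decreasing on $[\frac13,1)$. Let $\alpha_1=0.55006\ldots$ be the solution of $H(\alpha_1)=1$ in this range, and put $\beta_1=(1-\alpha_1)/2$. Then
\begin{equation}\label{critical}
Q(\alpha_1)+2Q(\beta_1)=1,\qquad Q(\alpha_1)=0.1211\ldots,\qquad s_2:=2\alpha_1+\beta_1=1.32509\ldots.
\end{equation}

The parameters of the second round must be chosen first. Put
\[ (\alpha_2,\beta_2,\gamma_2)=(s_2-0.45,\ 0.2,\ 0.25),\qquad T_2=L^{0.1}.\]
This triple has sum $s_2$, and the corresponding value of $h$ is $1.1582\ldots$. We also record that
\begin{equation}\label{numerics}
1-Q(\beta_2)-Q(\gamma_2)=0.1184\ldots,\qquad 2\alpha_2+\gamma_2>2.
\end{equation}
Let $\delta_2<10^{-3}$ be a sufficiently small absolute constant. Apply Lemma~\ref{splitting} to this triple, with $\delta=\delta_2$ and $T=T_2$, to obtain $\eta_2\leq\delta_2$ and $c_2>0$. Put $\cP_2=\cP(\eta_2)$. Call a positive integer $m$ \emph{splittable} if $m_{\cP_2}$ is squarefree and is good for these parameters.

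For the first round, let $C$ be a sufficiently large absolute constant. Let $\delta_1>0$ be sufficiently small in terms of $C$, $\eta_2$ and $c_2$, and put
\[ T_1=L^{Q(\alpha_1)+C\delta_1}\leq L^{0.122}.\]
The triple $(\alpha_1-\delta_1,\beta_1+\delta_1/2,\beta_1+\delta_1/2)$ has $s=1$ and $h=H(\alpha_1-\delta_1)>1$. Apply Lemma~\ref{splitting} to it, with $T=T_1$ and some $\delta<\min(\delta_1/2,h-1)$, to obtain $\eta_1\leq\delta_1$. Put $\cP_1=\cP(\eta_1)$.

\begin{lemma}\label{typical}
There is $c_1>0$ such that, for all but $O(NL^{-c_1})$ integers $a\leq N$, the number $a_{\cP_1}$ is squarefree and we can write $a=dgu$, where $g$ and $u$ are $\cP_1$-numbers and
\[ T_1\leq u/g\leq eT_1,\qquad\log g\geq L^{1-4\eta_1},\qquad\omega(u)\leq\alpha_1\ell,\qquad\omega(g),\ \omega_{\cP_1}(d)\leq(\beta_1+\delta_1)\ell.\]
\end{lemma}

\begin{proof}
The number of $a\leq N$ divisible by the square of a prime in $\cP_1$ is $\ll N\exp(-L^{\eta_1})$. By \eqref{mean} with $z=2$, the number with $\omega_{\cP_1}(a)>2\ell$ is $\ll NL^{1-2\log2}$. For every other $a$, the number $n=a_{\cP_1}$ is a $\cP_1$-number of size $N^{o(1)}$. By \eqref{mean} with $z=0$, each such $n$ arises from $\ll NL^{-(1-2\eta_1)}/n$ integers $a$. We sum this over the bad $n$ using Lemma~\ref{splitting}. If $n$ is good, we take one of its factorizations and absorb $a/n$ into $d$.
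\end{proof}

For each $a$ as in Lemma~\ref{typical}, fix one such factorization, and give $a$ the \emph{label} $(d,g,u\bmod g)$. We have $dg^2\leq N/T_1$. By Lemma~\ref{labels} and \eqref{critical}, the number of labels is
\begin{equation}\label{first-labels}
\ll\frac N{T_1}L^{Q(\alpha_1)+O(\delta_1)}\ll NL^{-\delta_1},
\end{equation}
since $C$ is large. A \emph{matched pair} is a pair $P=(a,b)$ of distinct integers with the same label. Writing $a=dgu$ and $b=dgv$, we attach to it the fraction
\begin{equation}\label{rho}
\rho_P=\frac1a-\frac1b=\frac tm,\qquad\text{where}\quad t=\frac{v-u}g,\quad m=duv.
\end{equation}
Here $t$ is an integer with $0<|t|\leq eT_1$, and $m=av/g\leq eNT_1$. We call $P$ \emph{splittable} if $m$ is.

\begin{lemma}\label{bad-pairs}
The number of matched pairs which are not splittable is $\ll NL^{-c_2/2}$.
\end{lemma}

\begin{proof}
For any matched pair, the numbers $d_{\cP_1},g,u,v$ are squarefree and pairwise coprime. Since $a_{\cP_1}$ and $b_{\cP_1}$ are squarefree, only the coprimality of $u$ and $v$ needs checking. A common prime factor would lie in $\cP_1$ and divide $t$, which is too small. Put $\cP'=\cP(5\eta_1)$, so that $\cP_2\subseteq\cP'\subseteq\cP_1$. If the pair is not splittable, then $m_{\cP_2}$ is a bad $\cP_2$-number.

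Fix $g$, $t$, and the pairwise coprime $\cP'$-numbers $n_1=d_{\cP'}$, $n_2=u_{\cP'}$, $n_3=v_{\cP'}$. We have
\[ \log(n_1n_2n_3)\leq2\ell L^{1-5\eta_1}=o(\log g),\]
and $g=N^{o(1)}$. By \eqref{mean} with $z=0$, the number of possible $d\leq N/(T_1g^2)$ is
\[ \ll\frac N{T_1g^2n_1}L^{-1+O(\delta_1)}.\]
The integer $u\leq eT_1g$ lies in one residue class modulo $n_2n_3$. For every $p\in\cP'$ not dividing $gn_2n_3$, it avoids the two distinct classes $0$ and $-tg$ modulo $p$. We may apply \eqref{sieve} to this progression, because $eT_1g/(n_2n_3)\geq g^{1/2}$ exceeds every prime in $\cP'$. The $O(\ell)$ omitted primes change the product by a factor $1+o(1)$. So the number of possible $u$ is
\[ \ll\frac{T_1g}{n_2n_3}L^{-2+O(\delta_1)}.\]
Altogether there are $\ll NL^{-3+O(\delta_1)}/(gn_1n_2n_3)$ pairs with the given data.

We now sum over $n_1,n_2,n_3$. The bounds in Lemma~\ref{typical} give
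\[ 1\leq\beta_1^{\omega(n_1)-(\beta_1+\delta_1)\ell}\,\alpha_1^{\omega(n_2)+\omega(n_3)-2\alpha_1\ell}.\]
For squarefree $n$ we have $\sum_{n_1n_2n_3=n}\beta_1^{\omega(n_1)}\alpha_1^{\omega(n_2)+\omega(n_3)}=s_2^{\omega(n)}$. By Lemma~\ref{splitting}, the sum of $s_2^{\omega(n)}/n$ over the $\cP'$-numbers $n$ with $n_{\cP_2}$ bad is
\[ \ll L^{s_2(1-2\eta_2)-c_2}\prod_{p\in\cP'\setminus\cP_2}\Bigl(1+\frac{s_2}p\Bigr)\ll L^{s_2-c_2}.\]
Therefore
\[ \sum\frac1{n_1n_2n_3}\ll L^{s_2-\beta_1\log\beta_1-2\alpha_1\log\alpha_1-c_2+O(\delta_1)}=L^{3-Q(\beta_1)-2Q(\alpha_1)-c_2+O(\delta_1)}.\]
Summing over $g$ by \eqref{g-sum}, and over the $O(T_1)$ values of $t$, we bound the number of pairs by
\[ \ll NT_1L^{1-2Q(\beta_1)-2Q(\alpha_1)-c_2+O(\delta_1)}=NL^{-c_2+O(\delta_1)},\]
where we used \eqref{critical} and the definition of $T_1$. This suffices, since $\delta_1$ is small in terms of $c_2$.
\end{proof}

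We can now carry out the second round and the final pigeonhole argument.

\begin{lemma}\label{collision}
Every set $W$ of at least $NL^{-0.001}$ splittable matched pairs has four distinct members satisfying $\rho_{P_1}-\rho_{P_2}=\rho_{P_3}-\rho_{P_4}$.
\end{lemma}

\begin{proof}
If $\rho_{P_1}=\rho_{P_2}$ and $\rho_{P_3}=\rho_{P_4}$ for four distinct members, we are done. Otherwise, after discarding at most two members, we may assume that the $\rho_P$ are distinct.

Let $P\in W$, with $t$ and $m$ as in \eqref{rho}. Since $m$ is splittable, it has at least $L^{0.157}$ factorizations $m=d'g'u'$ in which $g'$ and $u'$ are $\cP_2$-numbers, $d',g',u'$ are pairwise coprime, $T_2\leq u'/g'\leq eT_2$, and $\omega(u'),\omega(g'),\omega_{\cP_2}(d')$ are within $\delta_2\ell$ of $\alpha_2\ell,\beta_2\ell,\gamma_2\ell$. For each of them, give $P$ the \emph{second label}
\[ \bigl(d',\ g',\ t(u')^{-1}\bmod g'\bigr).\]
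Different factorizations of $m$ give different second labels, so at least $NL^{0.155}$ second labels are handed out, counted with repetition. We have $d'g'^2\leq eNT_1/T_2\leq eNL^{0.022}$. By Lemma~\ref{labels} and \eqref{numerics}, there are at most $NL^{0.141}$ different second labels. A second label carried by $j$ members of $W$ is shared by $\binom j2\geq j-1$ two-element subsets. Hence there are at least $NL^{0.15}$ ways to choose a two-element subset $\{P,\tilde P\}$ of $W$ together with a second label which its members share.

For such a choice, write $\rho_P=t/m$ and $\rho_{\tilde P}=\tilde t/\tilde m$ as in \eqref{rho}, with $m=d'g'u'$ and $\tilde m=d'g'v'$. Then $g'$ divides $tv'-\tilde tu'$, and
\begin{equation}\label{second-difference}
\rho_P-\rho_{\tilde P}=\frac{t'}{m'},\qquad\text{where}\quad t'=\frac{tv'-\tilde tu'}{g'},\quad m'=d'u'v'.
\end{equation}
Here $0<|t'|\leq2e^2T_1T_2$ and $m'=mv'/g'\leq e^2NT_1T_2$. A common prime factor of $u'$ and $v'$ would lie in $\cP_2$ and would not divide $g'$. It would therefore divide $t'$, which is too small. So $u'$ and $v'$ are coprime.

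It follows that $\{P,\tilde P\}$ determines the shared second label. Indeed, $u'/v'$ is $m/\tilde m$ in lowest terms. Then $g'=|tv'-\tilde tu'|_{\cP_2}$, since $t'$ has no prime factor in $\cP_2$, and $d'=m/(g'u')$. So at least $NL^{0.15}$ different subsets $\{P,\tilde P\}$ occur.

Since $d',u',v'$ are pairwise coprime, \eqref{numerics} gives $\omega_{\cP_2}(m')\geq(2-3\delta_2)\ell$. By \eqref{mean} with $z=2$, the number of possible values of \eqref{second-difference} is therefore
\[ \ll T_1T_2\cdot2^{-(2-3\delta_2)\ell}\sum_{m'\leq e^2NT_1T_2}2^{\omega_{\cP_2}(m')}\ll N(T_1T_2)^2L^{1-2\log2+O(\delta_2)}.\]
We have $(T_1T_2)^2\leq L^{0.444}$ and $1-2\log2<-0.386$, so this number is at most $NL^{0.06}$. Some nonzero value is thus the difference \eqref{second-difference} for at least $L^{0.09}$ subsets $\{P,\tilde P\}$. Because the $\rho_P$ are distinct, each member of $W$ lies in at most two of these subsets. So two of the subsets are disjoint.
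\end{proof}

The following observation lets us join short relations into longer ones.

\begin{lemma}\label{gluing}
Let $\mathcal H$ be a family of nonempty subsets of a finite set $X$, and suppose that every subset of $X$ with at least $M$ elements contains a member of $\mathcal H$. Let $q\geq1$. Then all but at most $(2q+1)M$ elements $x\in X$ have the following property: for every $Z\subseteq X\setminus\{x\}$ with $|Z|\leq q$, some member of $\mathcal H$ contains $x$ and is disjoint from $Z$.
\end{lemma}

\begin{proof}
Let $X_0$ be the set of exceptions, and for each $x\in X_0$ choose a set $Z_x$ for which the property fails. The graph on $X_0$ joining each $x$ to the elements of $Z_x\cap X_0$ has average degree at most $2q$. By Tur\'an's theorem it has an independent set of size at least $|X_0|/(2q+1)$. Every member of $\mathcal H$ containing $x\in X_0$ meets $Z_x$, so this independent set contains no member of $\mathcal H$. It therefore has fewer than $M$ elements.
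\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For (1), fix a positive $c_0<\min(c_1,\delta_1,c_2/2,0.001)$, and suppose first that $|A|\geq NL^{-c_0}$. Discard the exceptions to Lemma~\ref{typical}. Group the remaining elements into disjoint matched pairs, leaving at most one element with each label, and discard the pairs which are not splittable. By Lemma~\ref{typical}, \eqref{first-labels} and Lemma~\ref{bad-pairs}, we are left with a set $W$ of at least $|A|/3$ disjoint splittable pairs. The relation given by Lemma~\ref{collision} involves eight distinct elements of $A$, four with each sign. This is \eqref{equation} with $k=4$.

Next apply Lemma~\ref{gluing} with $X=W$, $M=NL^{-0.001}$ and $q=3$, taking $\mathcal H$ to be the family of quadruples as in Lemma~\ref{collision}. We obtain two such quadruples with exactly one pair $P$ in common. Eliminating $\rho_P$ gives a vanishing signed sum of six of the fractions \eqref{rho}, which is \eqref{equation} with $k=6$.

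Now put $c=c_0/2$ and suppose that $|A|\geq NL^{-c}$. Every even $k\geq4$ is a sum of fours and sixes. So we can solve \eqref{equation} for even $k\geq 4$, in $A$ or in any subset containing half of $A$, by adding disjoint solutions.

For fixed $q$, apply Lemma~\ref{gluing} with $X=A$ and $M=NL^{-c_0}$, taking $\mathcal H$ to be the family of solutions with $k=4$. It shows that all but $o(|A|)$ elements $a\in A$ are \emph{replaceable}, in the sense that
\begin{equation}\label{replace}
\frac1a=\frac1{y_1}+\frac1{y_2}+\frac1{y_3}+\frac1{y_4}-\frac1{z_1}-\frac1{z_2}-\frac1{z_3}
\end{equation}
for seven distinct elements of $A\setminus\{a\}$ avoiding any prescribed set of at most $q$ elements. If $k\geq7$ is odd, take $q=2k$, solve \eqref{equation} with $k-3$ terms on each side in replaceable elements, and substitute \eqref{replace} for one term. This proves (1).

For (2), put $\Lambda=2ke^2$. Let $w_0$ be large in terms of $k$, put $w_j=w_0^{\Lambda^j}$, and let $J$ be the greatest index with $w_J\leq N^{1/2}$. Let $\mathcal M_j$ be the set of products of at most one prime from each of the intervals $(w_i,w_i^{e^2}]$ with $0\leq i<j$. Every $m\in\mathcal M_j$ is at most $w_j^{e^2/(\Lambda-1)}$. As $(2k-1)e^2<\Lambda-1$ and $w_0$ is large, this implies $2km^{2k-1}<w_j$. Take
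\[ A=\{mp\leq N: m\in\mathcal M_J,\ p>w_J\text{ prime}\}.\]
Every $m\in\mathcal M_J$ is at most $N^{1/4}$, and $J=\ell/\log\Lambda+O_k(1)$. By the prime number theorem and Mertens' theorem,
\[ |A|\gg\frac NL\sum_{m\in\mathcal M_J}\frac1m=\frac NL\prod_{0\leq i<J}\Bigl(3+O\Bigl(\frac1{\log w_i}\Bigr)\Bigr)\gg_k NL^{-1+\theta_k}.\]

Suppose that some nonempty signed sum of at most $2k$ reciprocals of distinct elements of $A\cup\mathcal M_J$ vanishes. Choose one for which the largest prime $p$ dividing a denominator is as small as possible, and let $j\leq J$ be the greatest index with $w_j<p$. The denominators divisible by $p$ have the form $pm_i$ with distinct $m_i\in\mathcal M_j$. Write the corresponding signed sum $\sum\pm1/m_i$ over the denominator $\prod m_i$. Its numerator is divisible by $p$ and has absolute value less than $w_j$, so it is zero. This contradicts the choice of $p$. Hence $A$ contains no solution to \eqref{equation} in distinct elements.
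\end{proof}

\begin{proof}[Proof of Theorem \ref{roth}]
If $\sum e_i\neq0$, choose a prime $p$ not dividing this sum. Reduction modulo $p$ shows that there is no solution in integers congruent to $1$ modulo $p$.

Suppose that $\sum e_i=0$, and let $A\subseteq\{1,\dots,N\}$ have at least $NL^{-c}$ elements. Use \eqref{replace} with $q=n$. Choose distinct replaceable elements $x_i\in A$ for the indices with $|e_i|>1$. Write each $-e_i/x_i$ as a sum of $|e_i|$ copies of $\pm1/x_i$, and expand each copy by \eqref{replace}, always using new elements. This gives a relation in distinct elements of $A$ whose coefficients sum to zero. Its coefficients are the $e_i$ with $|e_i|>1$, together with at most $4m$ ones and at most $4m$ minus ones. The coefficients not yet used therefore consist of $k$ ones and $k$ minus ones for some $k\geq6$. The proof of Theorem~\ref{main} gives a solution of \eqref{equation} for this $k$ in the unused elements of $A$, and we add the two relations. Finally, a set of positive upper density has at least $NL^{-c}$ elements up to $N$ for arbitrarily large $N$.
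\end{proof}

\end{document}
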